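\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pb}{\textsc{Pandora's Box}}
\newcommand{\mssc}{\textsc{Min Sum Set Cover}}

\title{A Short Analysis of Weitzman's Rule with Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \pb{}, a searcher pays to inspect boxes with random contents and
keeps the smallest value found, aiming to minimize that value plus the
inspection costs. Gergatsouli and Tzamos showed that Weitzman's greedy
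rule remains useful when the values are correlated. Against the best
strategy with a fixed order, they give a ratio of $4.428$ when the
rule uses partial updates of its prior and $5.828$ when it uses full
updates.

We give a single proof, about a page long, that both variants are
$4.4$-approximations. It replaces the histogram and tree-histogram
arguments by a tail bound on the largest reservation value that the
algorithm encounters.
\end{abstract}

\section{Introduction}

When the quality of an option can be learned only at a price, a decision
maker has to choose what to inspect next and when to settle. The standard
model for this is \pb{}~\cite{Wei79}. Each of $n$ boxes hides a random
value and can be opened for a known cost, and we pay for the boxes we
open plus the value we keep.

For independent values, Weitzman proved that it is optimal to open boxes
greedily according to an index, the \emph{reservation value}. The
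correlated problem was introduced by Chawla et al.~\cite{CGT20}, who used
a linear program to compete with the best strategy that opens boxes in a
fixed order. Gergatsouli and Tzamos~\cite{GT23} then showed that
Weitzman's rule itself is competitive, provided that the indices are
recomputed after every step.

Their analysis has three parts. A comparison of three rescaled histograms
gives the ratio $5.828$ for partial updates. A finer accounting of the
values is used to lower this to $4.428$. Under full updates the execution
branches, and an inductive lemma about percentiles in weighted trees is
needed to recover $5.828$.

\subsection{Our Contribution}

We reprove the main theorem of~\cite{GT23}, for the same algorithm and
the same benchmark.

\begin{itemize}
\item \textbf{One proof for both variants.} We study a single random
variable, the largest reservation value $M$ used during the run. For each
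level $\lambda$ we look only at the first round whose reservation value
exceeds $\lambda$. It makes no difference to this step whether the
execution is a path or a tree.

\item \textbf{Simplicity.} The proof consists of two lemmas of a few lines
each, one weighted sum and one elementary integral. It does not sort or
duplicate scenarios, and it needs no percentiles, induction or numerical
optimization. No outside result is used.

\item \textbf{A better ratio.} We obtain $4.4$ for both variants, in place
of $4.428$ and $5.828$.
\end{itemize}

Several ingredients are borrowed. Charging the algorithm its last
reservation value (Lemma~\ref{lem:cost}) is the first step
of~\cite{GT23}, and we derive it by the amortization of Kleinberg,
Waggoner and Weyl~\cite{KWW16}. Summing the greedy inequality over the
boxes of the optimum comes from~\cite{FLT04,GT23}. The variable $M$ is an
analogue of Weber's prevailing charge~\cite{Web92}, and splitting an event
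by its first crossing time is the usual proof of the maximal inequalities
of Kolmogorov and Doob. What we add is the resulting inequality for $M$
(Lemma~\ref{lem:level}) and a weighting of the boxes that handles opening
costs and values together.

\subsection{Related Work}

The survey~\cite{BC23} describes the many variants of \pb{}. For
correlated values, \cite{CGT20} gave a $9.22$-approximation against fixed
orders, and \cite{CGMT23} related the fully-adaptive benchmark to the
\textsc{Uniform Decision Tree} problem. Bansal, Huang and
Zhu~\cite{BHZ25} obtained the ratio $4$ against fixed orders by Poisson
rounding of a convex relaxation. Theirs is a different algorithm, and its
guarantee gives no bound for Weitzman's rule.

With unit costs and values in $\{0,\infty\}$, the problem becomes \mssc{}.
Feige, Lov\'asz and Tetali~\cite{FLT04} introduced the histogram method to
show that greedy is a $4$-approximation there, and they proved that any
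smaller ratio is NP-hard to achieve. Comparing tail probabilities is a
known alternative to histograms in stochastic covering
problems~\cite{INZ12,ACN22}. Those works bound the tail of the
algorithm's cost, whereas we bound the tail of $M$.

\section{Preliminaries}

An instance consists of boxes $1,\dots,n$ with opening costs $c_b\ge0$ and
a known distribution $\dist$ of the value vector
$v=(v_1,\dots,v_n)\in[0,\infty)^n$. Opening box $b$ reveals $v_b$. A
strategy that stops after opening a nonempty set $O$ of boxes pays
$\sum_{b\in O}c_b+\min_{b\in O}v_b$. We write $x^+=\max\{x,0\}$.

\paragraph{The Benchmark.}
A \emph{partially-adaptive} strategy commits to an order of the boxes and
uses the values it sees only to decide when to stop. Let $\opt$ be the
least expected cost of such a strategy. Number the boxes in the order of
an optimal one, and put $T_b=c_1+\dots+c_b$ and $T_0=0$. If this strategy
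keeps the value of box $b$, it has paid at least $T_b+v_b$. Hence
\begin{equation}\label{eq:opt}
\opt\ \ge\ \E\Big[\min_b\,(T_b+v_b)\Big].
\end{equation}
The right side is the cost of the \emph{scenario-aware} strategy
of~\cite{CGT20} for this order.

\subsection{Reservation Values}

Given a prior and a cost $c\ge0$ for box $b$, the \emph{reservation value}
$\sigma(b)$ is the largest solution $\sigma$ of
\begin{equation}\label{eq:res}
\E\big[(\sigma-v_b)^+\big]=c .
\end{equation}
The left side is continuous and nondecreasing in $\sigma$, vanishes at $0$
and tends to infinity, so $\sigma(b)$ exists and is nonnegative. For $c>0$
the solution is unique. For $c=0$, $\sigma(b)$ is the smallest point in
the support of $v_b$, as in~\cite{GT23}.

\section{Competing with a Fixed Order}

Algorithm~\ref{alg:main} is the rule of~\cite{GT23}, with ties broken in
any fixed way. We denote its expected cost by $\alg$.

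\begin{algorithm}[ht]
\KwIn{Opening costs $c_1,\dots,c_n$ and the prior $\dist$.}
\For{$t=1,2,\dots$}{
Compute every $\sigma(b)$ from the current prior and current costs\;
Let $b_t$ minimize $\sigma(b)$, and put $\sigma_t=\sigma(b_t)$\;
Open $b_t$, paying its current cost $p_t$\;
\lIf{$v_{b_t}\le\sigma_t$}{stop}
Set the current cost of $b_t$ to $0$\;
\textbf{Variant 1} (partial updates): condition the prior on
$v_{b_t}>\sigma_t$\;
\textbf{Variant 2} (full updates): condition the prior on the observed
value of $v_{b_t}$\;
}
\caption{Weitzman's rule for correlated values.}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Both variants of Algorithm~\ref{alg:main} are $4.4$-approximations against
the partially-adaptive optimum. More precisely,
\[
\alg\ \le\ 4.4\;\E\Big[\min_b\,(T_b+v_b)\Big]\ \le\ 4.4\;\opt .
\]
\end{theorem}

\paragraph{Termination.}
The analysis in~\cite{GT23} takes $\dist$ to have finite support. In that
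case the event $v_{b_t}\le\sigma_t$ has positive probability under the
current prior, so each update shrinks the support and the algorithm stops.
We use finite support for nothing else: the theorem holds for every
$\dist$ on which the algorithm stops almost surely.\footnote{Variant 2
always stops within $n+1$ rounds, since it stops whenever it picks a box
for the second time. Variant 1 does need an assumption. With one box of
cost $1/50$ and a value uniform on $[0,1]$, it runs forever when
$v_1>1/5$.}

\paragraph{Histories.}
Let $\tau$ be the last round. Let $H_t$ be the history before round $t$.
It records whether each earlier round ended the run and, in Variant 2,
also the values seen. Thus $H_t$ determines whether round $t$ takes place.
If it does, $H_t$ determines $b_t$, $\sigma_t$ and $p_t$, and the current
prior is the law of $v$ given $H_t$. By~\eqref{eq:res}, whenever
$t\le\tau$,
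\begin{align}
\E\big[(\sigma_t-v_{b_t})^+\mid H_t\big]&=p_t, \label{eq:pay}\\
\E\big[(\sigma_t-v_b)^+\mid H_t\big]&\le c_b
\qquad\text{for every box } b. \label{eq:greedy}
\end{align}
Inequality~\eqref{eq:greedy} holds because $\sigma_t\le\sigma(b)$ and the
current cost of $b$ is at most its original cost $c_b$. From here on we do
not distinguish the two variants.

\subsection{The Largest Reservation Value}

Define $M=\max_{t\le\tau}\sigma_t$. Its mean bounds the cost of the
algorithm.

\begin{lemma}\label{lem:cost}
$\alg\le\E[M]$.
\end{lemma}

\begin{proof}
We have $v_{b_t}>\sigma_t$ for $t<\tau$, and $v_{b_\tau}\le\sigma_\tau$.
So by~\eqref{eq:pay}, the expected opening cost is
\[
\E\Big[\sum_{t\le\tau}p_t\Big]
=\E\Big[\sum_{t\le\tau}(\sigma_t-v_{b_t})^+\Big]
=\E\big[\sigma_\tau-v_{b_\tau}\big].
\]
The value kept is at most $v_{b_\tau}$. Hence
$\alg\le\E[\sigma_\tau]\le\E[M]$.
\end{proof}

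The next lemma says that, conditioned on $M>\lambda$, every box has
reservation value at least $\lambda$.

\begin{lemma}\label{lem:level}
For every $\lambda>0$ and every box $b$,
\[
\E\big[(\lambda-v_b)^+\,\one\{M>\lambda\}\big]\ \le\ c_b\,\prob[M>\lambda].
\]
\end{lemma}

\begin{proof}
Let $F_t$ be the event that round $t$ takes place and is the first round
with $\sigma_t>\lambda$. These events partition $\{M>\lambda\}$, and $F_t$
is determined by $H_t$. By~\eqref{eq:greedy},
\[
\E\big[(\lambda-v_b)^+\one_{F_t}\big]
\le\E\big[(\sigma_t-v_b)^+\one_{F_t}\big]
\le c_b\,\prob[F_t].
\]
Summing over $t$ gives the claim.
\end{proof}

\subsection{Comparing with the Optimum}

We now add up the inequalities of Lemma~\ref{lem:level}, giving slightly
more weight to the boxes that the optimum opens early.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=k(v)$ be the first box minimizing $T_b+v_b$, and write $T=T_k$ and
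$V=v_k$. Put $a=11/5$ and
\[
w(z)=\begin{cases}(6-z)/5, & 0\le z\le 1,\\ 0, & z>1.\end{cases}
\]
The function $w$ is nonincreasing, and
$\int_0^\infty w(z)\,dz=11/10=a/2$.

\medskip\noindent\textbf{Bounding the tail of $M$.}
Fix $\lambda>0$ and give box $b$ the weight $w_b=w(aT_b/\lambda)$. Since
$c_b=T_b-T_{b-1}$ and $w$ is nonincreasing,
\[
\sum_b c_bw_b\ \le\ \int_0^\infty w(ay/\lambda)\,dy\ =\ \frac\lambda2 .
\]
Multiply Lemma~\ref{lem:level} by $w_b/\lambda$ and sum over $b$. All
terms inside the expectation are nonnegative, so for each $v$ we may keep
only the term $b=k(v)$. This gives
\[
\E\big[Y_\lambda\,\one\{M>\lambda\}\big]\le\tfrac12\,\prob[M>\lambda],
\qquad\text{where}\quad
Y_\lambda=\Big(1-\frac V\lambda\Big)^{+}w\Big(\frac{aT}\lambda\Big).
\]
Subtracting both sides from $\prob[M>\lambda]$, we get
\begin{equation}\label{eq:tail}
\tfrac12\,\prob[M>\lambda]
\ \le\ \E\big[(1-Y_\lambda)\,\one\{M>\lambda\}\big]
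\ \le\ \E\big[(1-Y_\lambda)^+\big].
\end{equation}

\medskip\noindent\textbf{Integrating over $\lambda$.}
Fix $v$. For $\lambda\le aT+V$ we use $(1-Y_\lambda)^+\le1$. For larger
$\lambda$, write $\lambda=aT+\mu$ with $\mu>V$. Then
$w(aT/\lambda)=1+\frac{\mu}{5\lambda}\le\frac65$, and so
\[
1-Y_\lambda
=\frac V\lambda\,w\Big(\frac{aT}\lambda\Big)-\frac{\mu}{5\lambda}
\ \le\ \frac{6V-\mu}{5\lambda}
\ \le\ \frac{(6V-\mu)^+}{5\mu}.
\]
Therefore
\begin{equation}\label{eq:int}
\int_0^\infty(1-Y_\lambda)^+\,d\lambda
\ \le\ aT+V+\int_V^{6V}\frac{6V-\mu}{5\mu}\,d\mu
\ =\ aT+\frac{6\ln6}{5}\,V
\ \le\ a\,(T+V),
\end{equation}
where the last step uses $\ln 6<1.8<11/6$. (If $V=0$, the integral over
$\mu$ is empty.) Integrating~\eqref{eq:tail} over $\lambda>0$ and
applying~\eqref{eq:int} yields $\frac12\E[M]\le a\,\E[T+V]$. By
Lemma~\ref{lem:cost} and~\eqref{eq:opt},
\[
\alg\ \le\ \E[M]\ \le\ 4.4\;\E[T+V]\ \le\ 4.4\;\opt. \qedhere
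\]
\end{proof}

\subsection{Remarks on the Constant}

\paragraph{The choice of weight.}
If $V$ is always $0$, as in \mssc{}, we can take the flat weight
$w=\one_{[0,1]}$ and $a=2$. The integral in~\eqref{eq:int} is then $2T$,
and we recover the ratio $4$ of~\cite{FLT04}. For $V>0$ this choice leaves
$1-Y_\lambda=V/\lambda$ at large $\lambda$, which is not integrable.
Tilting the weight upward near $0$ makes $Y_\lambda\ge1$ for all large
$\lambda$, at the price of a slightly larger constant. We chose the tilt
to keep the arithmetic simple, and we do not claim that $4.4$ is the exact
ratio of the rule.

\paragraph{The ratio $4.428$.}
In Appendix A.1 of the January 2023 arXiv version of~\cite{GT23}, the
value term is an average over $\beta\gamma|R_t|$ scenarios, in the
notation used there. This leads to the coefficient
$\frac1{\beta\gamma}\ln\frac1{1-\beta}$, whereas the calculation continues
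with $\frac1{\gamma}\ln\frac1{1-\beta}$. With the factor $1/\beta$
restored, the optimization in that appendix appears to give about $4.52$.
Theorem~\ref{thm:main} does not rely on that calculation, and it confirms
the stated guarantee of $4.428$.

\end{document}
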